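\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H_{\mathcal C}}
\newcommand{\Hcr}{\mathcal H_{\mathcal C}^r}
\newcommand{\epot}{E_{\rm pot}}

\title{Slicing and the compactness of minimizing sequences
       for energy-Casimir functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability theory for self-gravitating matter makes use of a theorem
of G.~Rein, according to which minimizing sequences of the reduced
energy-Casimir functional are compact up to translations. We give a short
proof of this theorem under its original assumptions. Cutting a density by
a plane and averaging over the position of the plane, we bound the mass far
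from its median explicitly by its excess energy. This one inequality
replaces both the analysis of vanishing and splitting and the
symmetrization arguments of earlier proofs. We also derive directly the
reduction theorem which links the result to the Vlasov-Poisson system.
\end{abstract}

\section{Introduction}

This note gives an elementary explanation of why a self-gravitating mass
distribution of almost minimal energy is concentrated in one place. The
question comes from the Vlasov-Poisson system
\[
\partial_t f+v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,\qquad
U=-\rho_f\ast\frac1{|\cdot|},\qquad \rho_f=\int f\,dv ,
\]
for the density $f=f(t,x,v)\ge0$ of the stars of a galaxy, $x,v\in\R^3$.
Stable equilibria can be found, cf.\ \cite{GR}, by prescribing the total
mass $M>0$ and minimizing the conserved energy-Casimir functional
\[
\Hc(f):=\iint\Bigl(\frac12|v|^2f+Q(f)\Bigr)\,dv\,dx+\epot(\rho_f),
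\]
in which $Q$ is convex and
\[
\epot(\rho):=-\frac12\iint\frac{\rho(x)\,\rho(y)}{|x-y|}\,dx\,dy .
\]
Extending a construction of G.~Wolansky \cite{Wo}, G.~Rein \cite{R1}
reduced this problem to the minimization of
\[
\Hcr(\rho):=\int\Phi(\rho)\,dx+\epot(\rho)
\]
over spatial densities of mass $M$. His main result,
Theorem~\ref{ccp} below, says that every minimizing sequence of $\Hcr$
has a subsequence which converges to a minimizer after translation.

The difficult point is to prevent mass from escaping to infinity, and two
ways of doing so are in use. The first goes back to P.-L.~Lions \cite{L}.
One shows that the sequence does not vanish, locates a piece of positive
mass, and then shows that the rest cannot separate from this piece. In
\cite{R1} the first step rests on a decomposition of the Newtonian kernel
into three parts. The second rests on a decomposition of the density into
three parts, with radii adapted to a weak limit and with the middle part
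controlled by local compactness. See \cite{Ch} for a recent use of Lions'
method for stars. The second way is to treat spherically symmetric
sequences by Newton's theorem and then to remove the symmetry. For the
latter one needs the compactness theorem of A.~Burchard and Y.~Guo
\cite{BG}, or at least their confinement argument, which is based on the
Riesz rearrangement inequality; cf.\ \cite[Sec.~5]{R2} and \cite{H}.

We show instead that each admissible density satisfies
\begin{equation}\label{key}
\int_{|x-a|>R}\rho\,dx\le\frac{18M}{|h|}
\Bigl(\Hcr(\rho)-h+\frac{M^2}{R}\Bigr),\qquad R>0,
\end{equation}
where $h<0$ is the infimum of $\Hcr$ and $a$ is a coordinatewise median
of $\rho$. The proof needs only scaling and Fubini's theorem. Two points
$x,y$ are separated by the plane with first coordinate $t$ for a set of
$t$ of length at most $|x-y|$, and this factor cancels the Newtonian
kernel. Hence the attraction across most of these planes is weak. By
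scaling, on the other hand, a density of almost minimal energy cannot
consist of two substantial parts which attract each other weakly.

The integration of the Coulomb interaction over the position of a cutting
plane is taken from R.~L.~Frank, R.~Killip, and P.~T.~Nam \cite{FKN}.
Building on ideas of Lu and Otto and of Nam and Van Den Bosch, they used it
to prove the \emph{non}existence of large minimizers in the liquid drop
model, where the interaction is repulsive. What we add is that in the
attractive case this device, combined with the scaling inequality of
\cite{R1} and centered at the median, yields \eqref{key} and with it
compactness. The remaining steps are known ones; we prove them all and
indicate their origin.

Section~2 treats the reduction from $\Hc$ to $\Hcr$. Section~3, which does
not depend on it, contains the proofs of \eqref{key} and of the main
theorem. Some comments are collected in Section~4.

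We write $B_R$ for the closed ball of radius $R$ about $0$ and $L^1_+$ for
the nonnegative integrable functions. Constants $C>0$ may change from line
to line. We use the standard consequence of the Hardy-Littlewood-Sobolev
inequality \cite[Thm.~4.3]{LL} that for $\sigma\in L^{6/5}(\R^3)$ the
integral $\epot(\sigma)$ converges absolutely, the potential
$U_\sigma:=-\sigma\ast|\cdot|^{-1}$ lies in $L^6(\R^3)$, and
\begin{equation}\label{field}
\epot(\sigma)=-\frac1{8\pi}\|\nabla U_\sigma\|_2^2 .
\end{equation}

\section{Reduction to spatial densities}

Throughout this section we make the following

\smallskip\noindent
{\bf Assumption on $Q$}: $Q\in C^1([0,\infty[)$ is strictly convex and
superlinear at infinity, with $Q(0)=Q'(0)=0$.

\smallskip\noindent
Thus $Q'$ is an increasing homeomorphism of $[0,\infty[$. For
$g\in L^1_+(\R^3)$ and $r\ge0$ let
\[
e(g):=\int\Bigl(\frac12|v|^2g+Q(g)\Bigr)dv,\qquad
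\Phi(r):=\inf\Bigl\{e(g)\;\Big|\;g\in L^1_+(\R^3),\ \int g=r\Bigr\}.
\]
The functionals $\Hc$ and $\Hcr$ are to be minimized over the sets
\begin{align*}
\F_M&:=\Bigl\{f\in L^1_+(\R^6)\;\Big|\;\int e(f(x,\cdot))\,dx<\infty,\
\rho_f\in L^{6/5},\ \iint f=M\Bigr\},\\
\F_M^r&:=\Bigl\{\rho\in L^1_+\cap L^{6/5}(\R^3)\;\Big|\;
\int\Phi(\rho)<\infty,\ \int\rho=M\Bigr\}.
\end{align*}
The following is \cite[Thm.~1]{R1}, except that in (c) we do not have to
assume that $\Hcr$ has a minimizer.

\begin{theorem}\label{reduce}
\begin{itemize}
\item[\rm(a)] On $\F_M$ we have $\Hc(f)\ge\Hcr(\rho_f)$, with equality for
minimizers of $\Hc$.
\item[\rm(b)] If $\rho_0$ minimizes $\Hcr$ and $U_0:=U_{\rho_0}$, then
$\rho_0=(\Phi')^{-1}\bigl((E_0-U_0)_+\bigr)$ a.e.\ for some $E_0\in\R$, and
\[
f_0(x,v):=(Q')^{-1}\Bigl(\bigl(E_0-\tfrac12|v|^2-U_0(x)\bigr)_+\Bigr)
\]
belongs to $\F_M$ and minimizes $\Hc$.
\item[\rm(c)] The map $f_0\mapsto\rho_{f_0}$ is a bijection from the
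minimizers of $\Hc$ to those of $\Hcr$, and its inverse is given by {\rm(b)}.
\end{itemize}
\end{theorem}

The idea of minimizing in $v$ at each fixed $x$ comes from \cite{Wo,R1}.
The proof becomes short if one lifts every density to phase space, and not
only the minimizers. To this end let
\[
g_\lambda(v):=(Q')^{-1}\bigl((\lambda-\tfrac12|v|^2)_+\bigr),\qquad
\lambda\ge0 .
\]

\begin{lemma}\label{fiber}
$\Phi\in C^1([0,\infty[)$, and $\Phi'$ is an increasing homeomorphism of
$[0,\infty[$. The infimum $\Phi(r)$ is attained at $g_{\Phi'(r)}$ and
nowhere else.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\int g_\lambda\,dv$ is continuous and increases
strictly from $0$ to $\infty$. Denote its inverse by $\lambda(r)$.
The number $g_\lambda(v)$ is the unique minimum point of the strictly
convex function $y\mapsto Q(y)+(\frac12|v|^2-\lambda)y$ on $[0,\infty[$.
Integration in $v$ gives
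\[
e(g)\ge e(g_{\lambda(r)})+\lambda(r)\Bigl(\int g\,dv-r\Bigr),\qquad
g\in L^1_+(\R^3),
\]
with equality only for $g=g_{\lambda(r)}$. Hence $g_{\lambda(r)}$ is the
unique minimizer for $\Phi(r)$, and $\Phi(s)\ge\Phi(r)+\lambda(r)(s-r)$ for
all $r,s\ge0$. Exchanging $r$ and $s$ we see that
$(\Phi(s)-\Phi(r))/(s-r)$ lies between $\lambda(r)$ and $\lambda(s)$, so
that $\Phi'=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
For $\rho\in\F_M^r$ put $L\rho(x,v):=g_{\Phi'(\rho(x))}(v)$. We apply
Lemma~\ref{fiber} at a.e.\ $x$ and integrate. This shows that
\[
L\rho\in\F_M,\qquad\rho_{L\rho}=\rho,\qquad\Hc(L\rho)=\Hcr(\rho),
\]
and that each $f\in\F_M$ satisfies $\rho_f\in\F_M^r$ and
$\Hc(f)\ge\Hcr(\rho_f)$, with equality if and only if $f=L\rho_f$.
So the two functionals have the same infimum, and $f$ minimizes $\Hc$
exactly if $f=L\rho$ for a minimizer $\rho$ of $\Hcr$. All assertions
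follow once we know that a minimizer $\rho_0$ satisfies
\begin{equation}\label{el}
\Phi'(\rho_0)=(E_0-U_0)_+\quad\mbox{a.e.},
\end{equation}
because then $L\rho_0$ is the function $f_0$ in (b).

For \eqref{el} we use the usual variation. Let $W:=\Phi'(\rho_0)+U_0$.
Take bounded sets $A,B$ of positive measure on which $\rho_0$ is bounded,
with $\inf_B\rho_0>0$, and let
$\varphi:={\bf 1}_A/|A|-{\bf 1}_B/|B|$. For small $t>0$ we have
$\rho_0+t\varphi\in\F_M^r$, and differentiating $\Hcr$ at $t=0$ gives
$\int W\varphi\ge0$. Thus there is no $c\in\R$ for which both $\{W<c\}$
and $\{W>c,\ \rho_0>0\}$ have positive measure, since otherwise we could
choose $A$ in the first set and $B$ in the second. Consequently, up to null
sets, $W$ equals a constant $E_0$ where $\rho_0>0$, and $W\ge E_0$
elsewhere. As $\Phi'\ge0=\Phi'(0)$, this is \eqref{el}.
\end{proof}

\section{Concentration by slicing and existence of minimizers}

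From now on $\Phi$ need not arise from a function $Q$. As in \cite{R1} we
make the following

\smallskip\noindent
{\bf Assumptions on $\Phi$}: $\Phi\in C^1([0,\infty[)$ with
$\Phi(0)=\Phi'(0)=0$, and for some $n,n'\in\,]0,3[$,
\begin{itemize}
\item[$(\Phi1)$] $\Phi$ is strictly convex,
\item[$(\Phi2)$] $\Phi(r)\ge Cr^{1+1/n}$ for large $r$,
\item[$(\Phi3)$] $\Phi(r)\le Cr^{1+1/n'}$ for small $r$.
\end{itemize}
We fix $M>0$ and set
\[
\F_M^r:=\Bigl\{\rho\in L^1_+(\R^3)\;\Big|\;\int\Phi(\rho)<\infty,\
\int\rho=M\Bigr\},\qquad h:=\inf_{\F_M^r}\Hcr .
\]
With $p:=1+1/n>4/3$ the assumptions give
\begin{equation}\label{growth}
\Phi(r)\ge0,\qquad r^p\le C\,(\Phi(r)+r),\qquad r\ge0 .
\end{equation}
Hence $\F_M^r\subset L^1\cap L^p\subset L^{6/5}\cap L^{4/3}$, and the
notation is consistent with Section~2. Our goal is
\cite[Thm.~2]{R1}:

\begin{theorem}\label{ccp}
The infimum $h$ is finite. For every minimizing sequence
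$(\rho_i)\subset\F_M^r$ of $\Hcr$ there are vectors $a_i\in\R^3$ and a
minimizer $\rho_0\in\F_M^r$ such that, along a subsequence, the translates
$T\rho_i:=\rho_i(\cdot+a_i)$ satisfy
\[
T\rho_i\rightharpoonup\rho_0\ \mbox{ weakly in }L^{1+1/n}(\R^3),\qquad
\nabla U_{T\rho_i}\to\nabla U_{\rho_0}\ \mbox{ strongly in }L^2(\R^3).
\]
Moreover, for each $\epsilon>0$ there is $R>0$ with
\begin{equation}\label{tight}
\int_{a_i+B_R}\rho_i\ge M-\epsilon\ \mbox{ for all }i\in\N,\qquad
\int_{B_R}\rho_0\ge M-\epsilon .
\end{equation}
\end{theorem}

We need two lemmas. The singularity of the kernel will be handled by
Young's inequality $\|\sigma\ast k\|_4\le\|\sigma\|_{4/3}\|k\|_2$,
cf.\ \cite[Thm.~4.2]{LL}. For $k={\bf 1}_{B_\delta}/|\cdot|$ it gives,
together with H\"older's inequality,
\begin{equation}\label{young}
\iint_{|x-y|<\delta}\frac{|\sigma(x)|\,|\sigma(y)|}{|x-y|}\,dx\,dy
\le\sqrt{4\pi\delta}\,\|\sigma\|_{4/3}^2,\qquad\delta>0 .
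\end{equation}
The first lemma contains the familiar lower bound and scaling properties,
cf.\ \cite[Lemmas 2 and 4]{R1}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(a)] $-\infty<h<0$, and minimizing sequences are bounded in
$L^p$.
\item[\rm(b)] If $0\le s\le1$ and $\rho\in\F^r_{sM}$, then
$\Hcr(\rho)\ge s^{5/3}h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\rho\in\F_M^r$ we use \eqref{young} with
$1/\delta=\int\rho^{4/3}$ and get
\[
-2\epot(\rho)\le\sqrt{4\pi\delta}\,\|\rho\|_{4/3}^2+\frac{M^2}\delta
=\bigl(\sqrt{4\pi}+M^2\bigr)\int\rho^{4/3}
\le\int\bigl(\Phi(\rho)+C\rho\bigr),
\]
the last step because $\Phi(r)/r^{4/3}\to\infty$ as $r\to\infty$. Thus
$\Hcr(\rho)\ge\frac12\int\Phi(\rho)-C$, which gives $h>-\infty$ and, by
\eqref{growth}, the bound in $L^p$. By $(\Phi3)$, the constant density of
mass $M$ on a large ball $B_R$ has energy at most $CR^{-3/n'}-M^2/(4R)$.
Since $n'<3$ this is negative for large $R$.

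(b) We may assume $s>0$. Then $\rho(s^{1/3}\,\cdot)\in\F_M^r$, so
\[
h\le s^{-1}\int\Phi(\rho)+s^{-5/3}\epot(\rho)\le s^{-5/3}\,\Hcr(\rho).
\qedhere
\]
\end{proof}

We call $a\in\R^3$ a \emph{median} of $\rho\in\F_M^r$ if each of the three
planes through $a$ perpendicular to a coordinate axis bisects the mass of
$\rho$. Medians exist by the intermediate value theorem. The next lemma is
the heart of the proof.

\begin{lemma}\label{slice}
If $\rho\in\F_M^r$ has median $a$, then
\[
\int_{|x-a|>R}\rho\,dx\le\frac{18M}{|h|}
\Bigl(\Hcr(\rho)-h+\frac{M^2}{R}\Bigr),\qquad R>0 .
\]
\end{lemma}

\begin{proof}
By translation invariance let $a=0$. We cut $\rho$ along the plane
$x_1=t$ and denote the fraction of mass beyond the plane and the
interaction across it by
\[
s(t):=\frac1M\int_{x_1>t}\rho\,dx,\qquad
I(t):=\iint_{x_1\le t<y_1}\frac{\rho(x)\,\rho(y)}{|x-y|}\,dx\,dy .
\]
By Fubini's theorem,
\begin{equation}\label{average}
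\int_\R I(t)\,dt
=\iint_{x_1<y_1}\frac{y_1-x_1}{|x-y|}\,\rho(x)\,\rho(y)\,dx\,dy
\le\frac{M^2}2 .
\end{equation}
For $t\ge0$ we have $s=s(t)\le1/2$, and hence
$(1-s)^{5/3}+s^{5/3}\le1-s+2^{-2/3}s\le1-s/3$. Using $\Phi(0)=0$,
Lemma~\ref{basic}\,(b), and $h<0$ we find
\begin{align*}
\Hcr(\rho)+I(t)
&=\Hcr({\bf 1}_{\{x_1\le t\}}\rho)+\Hcr({\bf 1}_{\{x_1>t\}}\rho)\\
&\ge\bigl((1-s)^{5/3}+s^{5/3}\bigr)\,h\ \ge\ h+\frac{|h|}3\,s(t).
\end{align*}
Now average over $0\le t\le R/2$. Since $s$ is nonincreasing,
\eqref{average} gives
\[
\int_{x_1>R/2}\rho\,dx=M\,s(R/2)
\le\frac{3M}{|h|}\Bigl(\Hcr(\rho)-h+\frac{M^2}R\Bigr).
\]
The same bound holds for each of the six half-spaces $\{\pm x_j>R/2\}$,
and these cover the complement of $B_R$.
\end{proof}

What is left is the direct method of the calculus of variations.

\begin{proof}[Proof of Theorem~\ref{ccp}]
\emph{No mass is lost.} By Lemma~\ref{basic}, $h$ is finite. Let $a_i$ be a
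median of $\rho_i$, and let $\epsilon>0$. Since $\Hcr(\rho_i)\to h$,
Lemma~\ref{slice} provides an $R$ such that the first inequality in
\eqref{tight} holds for all but finitely many $i$. After enlarging $R$ it
holds for all $i$. By Lemma~\ref{basic}\,(a) we may pass to a subsequence,
independent of $\epsilon$, with $T\rho_i\rightharpoonup\rho_0\ge0$ in
$L^p$. Testing with indicator functions of balls gives $\int\rho_0\le M$
and the second inequality in \eqref{tight}. Hence $\int\rho_0=M$.

\emph{The fields converge.} Here we follow an argument of
M.~Had\v zi\'c, cf.\ \cite[Lemma~1]{H} and \cite[Sec.~5]{R2}. The functions
$\sigma_i:=T\rho_i-\rho_0$ satisfy $\|\sigma_i\|_1\le2M$ and are bounded in
$L^p$, hence in $L^{4/3}$. With $\epsilon$ and $R$ as in \eqref{tight},
$\int_{|x|>R}|\sigma_i|\le2\epsilon$. For $\delta>0$ the functions
\[
V_i(x):=\int_{|y|\le R,\ |x-y|\ge\delta}\frac{\sigma_i(y)}{|x-y|}\,dy
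\]
are bounded by $2M/\delta$ and tend to $0$ pointwise by weak convergence.
So they tend to $0$ in $L^4(B_R)$. In the integral $\epot(\sigma_i)$ we
distinguish the pairs with $|x-y|<\delta$, the other pairs with $x$ or $y$
outside $B_R$, and the rest. By \eqref{field} and \eqref{young},
\[
\frac1{4\pi}\|\nabla U_{\sigma_i}\|_2^2
\le\sqrt{4\pi\delta}\,\|\sigma_i\|_{4/3}^2+\frac{8M\epsilon}\delta
+\|\sigma_i\|_{4/3}\,\|V_i\|_{L^4(B_R)} .
\]
Letting $i\to\infty$, then $\epsilon\to0$, and finally $\delta\to0$, we
obtain $\nabla U_{T\rho_i}\to\nabla U_{\rho_0}$ in $L^2$. In particular,
$\epot(T\rho_i)\to\epot(\rho_0)$.

\emph{The limit is a minimizer.} On the nonnegative functions in $L^p$ the
functional $\rho\mapsto\int\Phi(\rho)$ is convex and, by Fatou's lemma,
lower semicontinuous. It is therefore weakly lower semicontinuous, and
\[
\int\Phi(\rho_0)\le\liminf_{i\to\infty}\int\Phi(T\rho_i)=h-\epot(\rho_0).
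\]
Thus $\rho_0\in\F_M^r$ and $\Hcr(\rho_0)=h$.
\end{proof}

\section{Consequences, symmetries, limitations}

Suppose that $\Phi$ arises from $Q$ as in Section~2 and satisfies $(\Phi2)$
and $(\Phi3)$; growth conditions on $Q$ which ensure this are given in
\cite[Lemma~1]{R1}. Theorems~\ref{reduce} and~\ref{ccp} then produce a
minimizer of $\Hc$. Since $\Hc(f)\ge\Hcr(\rho_f)$ and the infima agree,
Theorem~\ref{ccp} applies to the spatial densities of any minimizing
sequence of $\Hc$, which is the form needed in the stability analysis,
cf.\ \cite{R2}. Lemma~\ref{slice} adds an explicit estimate. If
$t\mapsto f(t)\in\F_M$ is a solution of the Vlasov-Poisson system with
$\Hc(f(t))\le\Hc(f(0))$, and $a(t)$ is a median of $\rho_{f(t)}$, then
\[
\int_{|x-a(t)|>R}\rho_{f(t)}\,dx\le\frac{18M}{|h|}
\Bigl(\Hc(f(0))-h+\frac{M^2}R\Bigr),\qquad t\ge0,\ R>0 .
\]

Symmetry played no role in the proof, but since the shifts are explicit,
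its effect can be read off. If $\rho_i(-x)=\rho_i(x)$, the origin is a
median and no shifts are needed. If the $\rho_i$ are symmetric about the
$x_3$-axis, the shifts can be taken along this axis.

Lemma~\ref{slice} uses only that $\Phi\ge0$, $\Phi(0)=0$, and
$-\infty<h<0$. Apart from ensuring $\Phi\ge0$, convexity enters Section~3
only in the last step, and neither its strictness nor the
differentiability of $\Phi$ is needed there. On the other hand, the
symmetrization method shows that asymptotically all the mass lies in a ball
of explicit, fixed radius, cf.\ \cite{H,R2}. This refinement is not part of
Theorem~\ref{ccp}, and Lemma~\ref{slice} alone does not give it.

\begin{thebibliography}{99}

\bibitem{BG} A.~Burchard, Y.~Guo:
Compactness via symmetrization.
{\em J.\ Funct.\ Anal.}\ {\bf 214} (2004), 40--73.

\bibitem{Ch} S.~R.~Charles:
Nonlinear stability and instability of rotating Riesz star solutions of the
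compressible Euler-Riesz equations.
Preprint, arXiv:2607.27925 (2026).

\bibitem{FKN} R.~L.~Frank, R.~Killip, P.~T.~Nam:
Nonexistence of large nuclei in the liquid drop model.
{\em Lett.\ Math.\ Phys.}\ {\bf 106} (2016), 1033--1036.

\bibitem{GR} Y.~Guo, G.~Rein:
Stable steady states in stellar dynamics.
{\em Arch.\ Ration.\ Mech.\ Anal.}\ {\bf 147} (1999), 225--243.

\bibitem{H} M.~Had\v zi\'c:
A constraint variational problem arising in stellar dynamics.
{\em Quart.\ Appl.\ Math.}\ {\bf 65} (2007), 145--153;
arXiv:math-ph/0603025.

\bibitem{LL} E.~H.~Lieb, M.~Loss:
{\em Analysis}, 2nd ed.
American Mathematical Society, Providence 2001.

\bibitem{L} P.-L.~Lions:
The concentration-compactness principle in the calculus of variations.
The locally compact case, part~1.
{\em Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire} {\bf 1} (1984),
109--145.

\bibitem{R1} G.~Rein:
Reduction and a concentration-compactness principle for energy-Casimir
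functionals. arXiv:math-ph/0105017 (2001).

\bibitem{R2} G.~Rein:
Nonlinear stability of Newtonian galaxies and stars from a mathematical
perspective. arXiv:astro-ph/0501541 (2005).

\bibitem{Wo} G.~Wolansky:
On nonlinear stability of polytropic galaxies.
{\em Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire} {\bf 16} (1999),
15--48.

\end{thebibliography}

\end{document}
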